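\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ze}{\widetilde{\mathbb{Z}}^{2}_{+}}
\newcommand{\pc}{p_{c}}
\newcommand{\pG}{p_{G}}
\newcommand{\pB}{p_{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof that random supercritical lines\\
make critical oriented percolation survive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the layered oriented site percolation model of Kesten,
Sidoravicius and Vares (2022), each horizontal line is randomly good or bad.
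Leproult and Vares (2026) proved that if the bad lines are critical and the good
ones supercritical, then any positive density of good lines produces
percolation. We give an elementary proof of their theorem, with an explicit lower
bound on the percolation probability. It uses no renormalization, no box-crossing
estimate and no subadditive ergodic theorem. Because the right edge advances by
at most one unit per step, a count of its last visits turns a bound on its mean
position into a bound on the probability that it stays positive forever. Harris'
inequality and planarity then give an infinite cluster.

\medskip
\noindent\textbf{MSC2020 subject classifications:} 60K35; 60K37; 82B43.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This note concerns the following model, due to Kesten, Sidoravicius and
Vares~\cite{KSV}. The lattice
$\Ze:=\{(x,n)\in\Z\times\Z_{+}:x+n\text{ is even}\}$ is divided into horizontal
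\emph{lines}, $H_{n}$ being the set of sites of height $n$. The
\emph{environment} $\xi=(\xi_{n})_{n\ge0}$ is an i.i.d.\ sequence which marks
each line as bad with probability $\delta$ and as good otherwise. Given $\xi$,
the sites are open independently, with probability $\pB$ on a bad line and $\pG$
on a good one. We write $\PP$ for the joint law and $\EE$ for its expectation.

A \emph{path} moves by steps $(\pm1,1)$. It is \emph{open} when every site after
the first is open. The cluster $C_{z}$ consists of the endpoints of the open
paths starting at $z$, and $C_{0}$ is the cluster of $(0,0)$. The percolation
probability is
\[
  \Theta(\pG,\pB,\delta):=\PP(C_{0}\text{ is infinite}).
\]

When all sites have the same parameter $p$, we denote this probability by
$\theta(p)$, and we set $\pc:=\sup\{p:\theta(p)=0\}$. Only $2^{n}$ paths of
length $n$ leave the origin, so $\pc\ge1/2$. The theorem of~\cite{KSV} gives
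$\Theta>0$ when $\pG>\pc$, $\pB>0$ and $\delta$ is sufficiently small. Leproult
and Vares~\cite{LV} showed that for $\pB=\pc$ every $\delta<1$ is allowed. They
first use the subadditive ergodic theorem~\cite{Liggett} and the value of the
critical edge speed to show that the right edge has a positive speed. They then
run a block construction modeled on that of Archer et al.~\cite{Archer}. This
construction rests on the critical box-crossing theorem of Duminil-Copin, Tassion
and Teixeira~\cite{DTT}, on domination by product measures~\cite{LSS}, and on the
multiscale theorem of Hil\'ario, S\'a, Sanchis and Teixeira~\cite{HSST}.

\subsection{Main result}

We prove \cite[Theorem~1.1]{LV} without any of these tools, and in a quantitative
form.

\begin{theorem}
\label{thm:main}
For all $\pG\in(\pc,1]$ and $\delta\in[0,1)$,
\begin{equation}
  \label{eq:main}
  \Theta(\pG,\pc,\delta)\ \ge\ 4\,(1-\delta)^{2}\,(\pG-\pc)^{2}\ >\ 0 .
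\end{equation}
Moreover, $\PP(C_{0}\text{ is infinite}\mid\xi)>0$ for almost every $\xi$.
\end{theorem}

The only results we quote are the weak law of large numbers, Kolmogorov's
zero--one law and Harris' inequality~\cite{Harris}. The last states that two
increasing events determined by finitely many independent Bernoulli variables
satisfy $P(A\cap B)\ge P(A)P(B)$.

Until the final step the environment is frozen, so we work with deterministic
parameters. A \emph{profile} is a sequence $\bp=(p_{k})_{k\ge1}$ in $[\pc,1]$,
and its shifts are $\sigma^{m}\bp:=(p_{m+k})_{k\ge1}$. Take i.i.d.\ variables
$(U_{z})_{z\in\Ze}$, uniform on $[0,1]$, and call $z\in H_{k}$ open for $\bp$ if
$U_{z}<p_{k}$. The states of the sites of $H_{0}$ play no role. We write
$P_{\bp}$ and $E_{\bp}$ for probabilities and expectations relative to this
configuration, and
\[
  \theta(\bp):=P_{\bp}(C_{0}\text{ is infinite}).
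\]
For the constant profile equal to $p$ we write $P_{p}$ and $E_{p}$. Every
$P_{\bp}$ is invariant under even horizontal translations and under the
reflection $x\mapsto-x$.

\subsection{Sketch of the proof}

Let $r_{n}$ be the right edge at height $n$ of the process started from the left
half-line; it is defined in Section~\ref{sec:edges}. The proof is the chain of
inequalities
\[
  2(1-\delta)(\pG-\pc)
  \ \le\ \limsup_{n\to\infty}\frac{\EE[r_{n}]}{n}
  \ \le\ \PP(r_{n}>0\text{ for all }n\ge1)
  \ \le\ \sqrt{\Theta(\pG,\pc,\delta)} .
\]

The first inequality, proved in Section~\ref{sec:mean}, is the part we share
with~\cite{LV}. Its mechanism is Durrett's observation that an extra particle to
the right of the edge yields a fixed gain in mean~\cite{Durrett80},
\cite[Sec.~3]{Durrett84}, which was adapted to a change of one line
in~\cite[Lemmas~3.3 and~3.4]{LV}. The edge has also been used to study other
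enhancements, by Andjel and Rolla~\cite{AR} and by Terra~\cite{Terra}.

The other two inequalities are proved in Section~\ref{sec:visits}, and they
replace \cite[Proposition~2.1 and Secs.~4--7]{LV}. The third combines Harris'
inequality with the classical fact that the cluster of the origin lives as long
as the two edges have not crossed~\cite[Sec.~3]{Durrett84}. Durrett uses this
fact to deduce percolation from an almost sure positive edge speed in the
homogeneous model, and our starting point is that it applies equally well to
layered models. The second inequality makes even the existence of a speed
unnecessary, since it requires only first moments. It comes from applying to the
edge a counting argument familiar from ballot theorems; see Tak\'acs~\cite{Takacs}.

\section{The edges}
\label{sec:edges}

We regard $H_{k}$ as the set of integers with the parity of $k$, and put
$H_{k}^{b}:=\{x\in H_{k}:x\le b\}$. For $k\le n$ and $A\subseteq H_{k}$, let
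\[
  R_{k,n}(A):=\sup\{x\in H_{n}:\text{some open path goes from }
  A\times\{k\}\text{ to }(x,n)\},
\]
where $\sup\emptyset=-\infty$. The map $R_{k,n}$ involves only the sites of
heights $k+1,\dots,n$, and
\begin{equation}
  \label{eq:additive}
  R_{k,n}(A\cup B)=\max\{R_{k,n}(A),R_{k,n}(B)\}.
\end{equation}
The \emph{right edge} is $r_{n}:=R_{0,n}(H_{0}^{0})$. The \emph{left edge}
$\ell_{n}$ is its mirror image, namely the leftmost point of $H_{n}$ reached from
$\{x\in H_{0}:x\ge0\}$. Since paths move by one unit at a time,
\begin{equation}
  \label{eq:step}
  r_{0}=0,\qquad r_{n+1}\le r_{n}+1 .
\end{equation}

Each $r_{n}$ is integrable under $P_{\bp}$, as in~\cite[Lemma~3.2]{LV}. Indeed,
the diagonals $\{(j-2i,j):1\le j\le n\}$, $i\ge0$, are disjoint, and each is open
with probability $p_{1}\cdots p_{n}\ge2^{-n}$. The index $I$ of the first open
one is therefore geometric, and $n-2I\le r_{n}\le n$.

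Let $\mathcal{F}_{k}$ be generated by the $U_{z}$ of height at most $k$. To
restart the edge from a full half-line at height $k$, define
\[
  r^{(k)}_{j}:=R_{k,k+j}(H_{k}^{r_{k}})-r_{k},\qquad j\ge0 .
\]

\begin{lemma}[Restart]
\label{lem:restart}
We have $r_{k+j}\le r_{k}+r^{(k)}_{j}$. Under $P_{\bp}$, the sequence
$(r^{(k)}_{j})_{j\ge0}$ is independent of $\mathcal{F}_{k}$, and its law is that
of $(r_{j})_{j\ge0}$ under $P_{\sigma^{k}\bp}$.
\end{lemma}

\begin{proof}
An open path from $H_{0}^{0}$ crosses height $k$ inside $H_{k}^{r_{k}}$, which
gives the inequality. For fixed $b\in H_{k}$, the sequence
$(R_{k,k+j}(H_{k}^{b})-b)_{j\ge0}$ is independent of $\mathcal{F}_{k}$, and
translating $(b,k)$ to the origin shows that it has the stated law. This law does
not depend on $b$, and $r_{k}$ is $\mathcal{F}_{k}$-measurable, so we may take
$b=r_{k}$.
\end{proof}

\section{The mean position of the edge}
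\label{sec:mean}

Here we show that each line contributes to the mean of the edge at least twice
its excess over $\pc$.

\begin{proposition}[Mean position]
\label{prop:mean}
For every profile $\bp$ and every $n\ge1$,
\[
  E_{\bp}[r_{n}]\ \ge\ 2\sum_{k=1}^{n}(p_{k}-\pc).
\]
\end{proposition}

Two lemmas are needed. The first is the easy half of the classical statement that
the edge speed vanishes at $\pc$; see~\cite{Durrett84}.

\begin{lemma}
\label{lem:critical}
For every $n\ge1$, $E_{\pc}[r_{n}]\ge0$.
\end{lemma}

\begin{proof}
Otherwise $E_{\pc}[\max\{r_{n},-K\}]<0$ for some integer $K\ge1$. The variable
$\max\{r_{n},-K\}$ depends only on the sites $(x,j)$ with $|x|\le K+n$ and
$j\le n$, so its mean under $P_{p}$ is a polynomial in $p$. Hence
$E_{p}[r_{n}]<0$ for some $p>\pc$. By Lemma~\ref{lem:restart},
\[
  r_{mn}\ \le\ r^{(0)}_{n}+r^{(n)}_{n}+\dots+r^{((m-1)n)}_{n},
\]
and under $P_{p}$ the summands are independent copies of $r_{n}$. The law of
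large numbers gives $P_{p}(r_{mn}\ge0)\to0$ as $m\to\infty$. If $C_{0}$ is
infinite, it meets $H_{mn}$, so that $r_{mn}\ge0$ or $\ell_{mn}\le0$. By
reflection, $\theta(p)\le2P_{p}(r_{mn}\ge0)\to0$. This contradicts $p>\pc$.
\end{proof}

\begin{lemma}
\label{lem:gain}
Let $1\le k\le n$, and let the profile $\bp'$ be obtained from $\bp$ by
increasing $p_{k}$ to $p_{k}+\varepsilon$. Then
$E_{\bp'}[r_{n}]-E_{\bp}[r_{n}]\ge2\varepsilon$.
\end{lemma}

\begin{proof}
The two configurations agree outside $H_{k}$, so they have the same $r_{k-1}$ and
the same map $R:=R_{k,n}$. Let $A\subseteq A'$ be the sets of points of $H_{k}$
reached from $H_{0}^{0}$ for $\bp$ and for $\bp'$. The two values of $r_{n}$ are
$R(A)\le R(A')$.

Put $b:=r_{k-1}+1$. Since $b$ is $\mathcal{F}_{k-1}$-measurable, the event
$F:=\{p_{k}\le U_{(b,k)}<p_{k}+\varepsilon\}$ belongs to $\mathcal{F}_{k}$ and
has probability $\varepsilon$. On $F$ we have $b\in A'$ and
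$A\subseteq H_{k}^{b-2}$, so~\eqref{eq:additive} gives
\begin{align*}
  R(A')-R(A)
  &\ \ge\ \bigl(R(\{b\})-R(A)\bigr)^{+}\\
  &\ \ge\ \bigl(R(\{b\})-R(H_{k}^{b-2})\bigr)^{+}
  \ =\ R(H_{k}^{b})-R(H_{k}^{b-2}).
\end{align*}
The map $R$ is independent of $\mathcal{F}_{k}$. By translation, the last two
terms therefore have conditional means $b+c$ and $b-2+c$ given $\mathcal{F}_{k}$,
where $c:=E_{\sigma^{k}\bp}[r_{n-k}]$ is finite. Thus $R(A')-R(A)$ is
non-negative and has conditional mean at least $2$ on $F$, which proves the
lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Start from the constant profile $\pc$, for which Lemma~\ref{lem:critical}
applies. Raise its first $n$ entries to $p_{1},\dots,p_{n}$ one at a time, using
Lemma~\ref{lem:gain} at each step. The later entries do not affect $r_{n}$.
\end{proof}

\section{Last visits and percolation}
\label{sec:visits}

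Define
\[
  \pi_{n}(\bp):=P_{\bp}(r_{1}>0,\dots,r_{n}>0),
  \qquad
  \pi_{\infty}(\bp):=\lim_{n\to\infty}\pi_{n}(\bp),
\]
the limit being decreasing. The event defining $\pi_{n}$ is increasing and
depends on finitely many sites. The key step bounds the mean of the edge by these
probabilities.

\begin{proposition}[Counting last visits]
\label{prop:visits}
For every profile $\bp$ and every $n\ge1$,
\[
  E_{\bp}[r_{n}]\ \le\ \sum_{k=0}^{n-1}\pi_{n-k}(\sigma^{k}\bp).
\]
\end{proposition}

\begin{proof}
For $0\le k<n$, let $L_{k}:=\{r_{j}>r_{k}\text{ for all }k<j\le n\}$. Given an
integer $y$ with $0\le y<r_{n}$, let $k$ be the last index in $\{0,\dots,n\}$
with $r_{k}\le y$. Then $k<n$, and $r_{k}=y$ by~\eqref{eq:step}, so $L_{k}$
occurs. Different values of $y$ give different indices $k$. Hence
\[
  r_{n}\ \le\ \sum_{k=0}^{n-1}\ind_{L_{k}},
\]
which also holds trivially when $r_{n}\le0$. By Lemma~\ref{lem:restart}, on
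$L_{k}$ we have $r^{(k)}_{j}\ge r_{k+j}-r_{k}>0$ for $1\le j\le n-k$, and
therefore $P_{\bp}(L_{k})\le\pi_{n-k}(\sigma^{k}\bp)$. Taking expectations
finishes the proof.
\end{proof}

\begin{lemma}
\label{lem:planar}
For every profile $\bp$, $\theta(\bp)\ge\pi_{\infty}(\bp)^{2}$.
\end{lemma}

\begin{proof}
We claim that if $C_{0}$ meets $H_{j-1}$ but not $H_{j}$, then $r_{j}<\ell_{j}$.
Take an open path $\gamma$ from the origin to a site $(y,j-1)$, and an open path
$\gamma'$ from $H_{0}^{0}$ to $(r_{j},j)$. They have no common site, since
otherwise following $\gamma$ and then $\gamma'$ would join the origin to $H_{j}$.
The difference $\gamma'-\gamma$ of their horizontal positions is even, starts
non-positive, changes by at most $2$ per step and never vanishes. It is therefore
at most $-2$ at height $j-1$, whence $r_{j}\le y-1$. Symmetrically,
$\ell_{j}\ge y+1$, and the claim follows.

Consequently, $C_{0}$ meets $H_{n}$ whenever both $\{r_{1}>0,\dots,r_{n}>0\}$ and
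$\{\ell_{1}<0,\dots,\ell_{n}<0\}$ occur. These events are increasing, and by
reflection each has probability $\pi_{n}(\bp)$. Harris' inequality gives
$P_{\bp}(C_{0}\text{ meets }H_{n})\ge\pi_{n}(\bp)^{2}$. Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bp$ be the random profile with $p_{k}=\pG$ if $H_{k}$ is good and
$p_{k}=\pc$ if $H_{k}$ is bad, so that
$\PP(C_{0}\text{ is infinite}\mid\xi)=\theta(\bp)$. By
Propositions~\ref{prop:mean} and~\ref{prop:visits}, in every environment,
\[
  2\sum_{k=1}^{n}(p_{k}-\pc)\ \le\ \sum_{k=0}^{n-1}\pi_{n-k}(\sigma^{k}\bp).
\]
We average over the environment and divide by $n$. Since $\sigma^{k}\bp$ has the
law of $\bp$,
\[
  2(1-\delta)(\pG-\pc)\ \le\ \frac1n\sum_{j=1}^{n}\EE[\pi_{j}(\bp)]
  \ \xrightarrow[n\to\infty]{}\ \EE[\pi_{\infty}(\bp)].
\]
Lemma~\ref{lem:planar} now yields~\eqref{eq:main}:
\[
  \Theta(\pG,\pc,\delta)=\EE[\theta(\bp)]
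  \ \ge\ \EE[\pi_{\infty}(\bp)^{2}]
  \ \ge\ \EE[\pi_{\infty}(\bp)]^{2}
  \ \ge\ 4(1-\delta)^{2}(\pG-\pc)^{2}.
\]

The last assertion follows from the zero--one argument
of~\cite[Sec.~2]{KSV}, which we spell out. If $(1,1)$ is open and $C_{(1,1)}$ is
infinite, then $C_{0}$ is infinite. If $C_{0}$ is infinite, then so is
$C_{(1,1)}$ or $C_{(-1,1)}$. Thus
\[
  p_{1}\,\theta(\sigma\bp)\ \le\ \theta(\bp)\ \le\ 2\,\theta(\sigma\bp),
\]
and $\{\theta(\bp)>0\}=\{\theta(\sigma^{k}\bp)>0\}$ for every $k$. This is
therefore a tail event of $\xi$. It has positive probability by~\eqref{eq:main},
hence probability one.
\end{proof}

\begin{remark}
The independence of the lines was used only in the zero--one law. The same proof
gives $\EE[\theta(\bp)]\ge4(\EE[p_{1}]-\pc)^{2}$ for any stationary random
sequence $\bp$ with values in $[\pc,1]$. If this sequence is also ergodic and
$\EE[p_{1}]>\pc$, then $\theta(\bp)>0$ almost surely, because
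$\{\theta(\bp)>0\}$ is shift invariant. On the other hand,
Lemma~\ref{lem:critical} requires the bad lines to be at least critical, so the
argument does not recover the theorem of~\cite{KSV} for $\pB<\pc$.
\end{remark}

\end{document}
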